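\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\let\eps\varepsilon
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{\vspace{-2.5em}Residue classes of convex bodies from cube packings\\ and the failure of discrete monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

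\begin{document}
\maketitle
\small
\centerline{\textbf{Abstract}}
\vspace{0.5em}
Betke, Henk and Wills (1993) conjectured an analogue of Minkowski's second theorem for the number of lattice points in a convex body. Malikiosis (2012) reduced their conjecture to each of two statements that are true for volume: a discrete monotonicity property and a simultaneous translation property. We disprove both.
Monotonicity asserts that the proportion of residue classes of $\ZZ^n$ modulo $q$ met by a convex body does not increase with $q$. For all $n,q\geq2$ we construct a lattice polytope that misses a class modulo $q$ and at most $2n$ classes modulo $q+1$. No such body misses fewer than $n+1$. Monotonicity therefore fails in every dimension $n\geq7$, and in high dimension a polytope can meet almost no classes modulo $q$ and almost all classes modulo $q+1$.
The polytopes come from lattice packings of cubes certified by a $P_0$-matrix, a method used by Buys, Polak and Zuiddam (2025) for the Shannon capacity. We also show that simultaneous translation from modulus $q$ to modulus $Q$ is always possible if and only if $q$ divides $Q$. The conjecture of Betke, Henk and Wills itself is not decided here.

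\normalsize
\section{Introduction}
\label{sec:intro}

Minkowski's second theorem bounds the volume of a convex body in terms of its successive minima. Whether the number of lattice points obeys the corresponding bound, as conjectured by Betke, Henk and Wills in 1993 \cite{BHW93}, is a well-known open question in the geometry of numbers; see the survey \cite{AH23}.

The conjecture holds in the plane \cite{BHW93}, in dimension three \cite{Mal12} and for ellipsoids \cite{Mal13}. In general it is known up to a factor exponential in the dimension \cite{Hen02, Mal12}. Other bounds on lattice points in terms of successive minima are given in \cite{FL22, Toi24, WX26}.

The argument for volume rests on a simple consequence of convexity. If $x$ is a point of the convex body $K$ and $Q\geq q>0$, then
\begin{equation}\label{eq:dilate}
    K+\bigl(\tfrac{Q}{q}-1\bigr)x\ \subseteq\ \tfrac{Q}{q}K .
\end{equation}
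It follows that $K$ covers no larger a proportion of the torus $\RR^n/Q\ZZ^n$ than of the torus $\RR^n/q\ZZ^n$. It also follows that bodies which are disjoint in the smaller torus can be translated so as to be disjoint in the larger one. The translation in \eqref{eq:dilate} is usually not integral, so it does not preserve lattice points. Malikiosis \cite{Mal12} formulated discrete versions of these two facts and showed that either one would prove the conjecture. To our knowledge neither has been decided since. We show that both are false.

The main construction starts from an idea of Buys, Polak and Zuiddam \cite{BPZ25}. They obtain very dense lattice packings of cubes from a twisted cyclic shift, and certify them by the sign property of $P_0$-matrices. We apply this sign property at two consecutive moduli. It yields one parallelepiped that almost tiles modulo $q+1$ and yet has a hole modulo $q$.

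The results are as follows.
\begin{itemize}
    \item \textbf{Discrete monotonicity is false.} It fails between any two consecutive moduli $q\geq 2$ and $q+1$, and between $2$ and $3$ in every dimension $n\geq7$. In high dimension the two proportions can be arbitrarily close to $0$ and $1$.
    \item \textbf{Simultaneous translation is false.} It fails for every pair of moduli in which the smaller does not divide the larger. For the moduli $2$ and $3$ it fails for four segments in $\RR^3$.
    \item \textbf{A monotonicity that does hold.} The \emph{number} of missed classes never decreases with the modulus. A lower bound of the same kind shows that our polytopes are optimal up to a factor $2$.
\end{itemize}

\subsection{Successive minima, lattice points, residue classes}
\label{sec:background}

A \emph{convex body} is a nonempty compact convex subset of $\RR^n$. Let $G(K)=|K\cap\ZZ^n|$. For $K$ with nonempty interior let $\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of $\frac12(K-K)$ with respect to $\ZZ^n$, and let $q_i=\lfloor 2/\lambda_i+1\rfloor$. The conjecture of Betke, Henk and Wills, as extended to non-symmetric bodies in \cite{Mal12}, is that
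\begin{equation}\label{eq:BHW}
    G(K)\leq q_1q_2\cdots q_n .
\end{equation}

For a positive integer $q$ let $D(K,q)$ be the number of classes of $\ZZ^n/q\ZZ^n$ that contain a point of $K$, and let $M(K,q)=q^n-D(K,q)$ be the number of classes that $K$ misses. We say that $K$ \emph{packs modulo $q$} if $(K-K)\cap q\ZZ^n=\{0\}$. In that case $D(K,q)=G(K)$. We say that $K$ and $K'$ are \emph{disjoint modulo $q$} if $(K-K')\cap q\ZZ^n=\emptyset$.

To see how these notions arise, suppose that $q_1=\dots=q_k=Q$ and $q_{k+1}=\dots=q_n=q<Q$. Choose a basis of $\ZZ^n$ adapted to the successive minima, and let $K_1,\dots,K_m\subseteq\RR^k$ be the slices of $K$ over the points of one class of $\ZZ^{n-k}$ modulo $q$. Each slice packs modulo $Q$, and any two are disjoint modulo $q$. As there are $q^{n-k}$ classes, \eqref{eq:BHW} would follow from
\begin{equation}\label{eq:slices}
    G(K_1)+\dots+G(K_m)\leq Q^k .
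\end{equation}

\subsection{Discrete monotonicity}

A body $K\subseteq\RR^n$ has the \emph{discrete monotonicity property} \cite{Mal12} if the sequence $D(K,q)/q^n$ is nonincreasing in $q$. If the slices above had this property, then
\[
    \sum_i G(K_i)=\sum_i D(K_i,Q)\leq (Q/q)^k\sum_i D(K_i,q)\leq Q^k,
\]
which is \eqref{eq:slices}. Our main result is the following construction.

\begin{theorem}\label{th:main}
For all integers $n,q\geq2$ there is an $n$-dimensional lattice polytope $P_{n,q}\subseteq\RR^n$ such that
\begin{enumerate}[label=\upshape(\roman*)]
    \item $P_{n,q}\cap q\ZZ^n=\emptyset$,
    \item $P_{n,q}$ packs modulo $q+1$,
    \item $G(P_{n,q})\geq(q+1)^n-2n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dmp}
If $(1+1/q)^n>2n$, then
\[
    \frac{D(P_{n,q},q+1)}{(q+1)^n}>\frac{D(P_{n,q},q)}{q^n}.
\]
In particular, the discrete monotonicity property fails in every dimension $n\geq7$.
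\end{corollary}

For instance, $P_{7,2}$ meets at least $2173$ of the $2187$ classes modulo $3$ and at most $127$ of the $128$ classes modulo $2$. In higher dimension the failure is as large as it can be.

\begin{theorem}\label{th:limit}
For every integer $q\geq2$ and every $\eps>0$ there are a dimension $d$ and a lattice polytope $P\subseteq\RR^d$ that packs modulo $q+1$ and satisfies
\[
    \frac{D(P,q)}{q^d}<\eps
    \qquad\text{and}\qquad
    \frac{D(P,q+1)}{(q+1)^d}>1-\eps .
\]
\end{theorem}

\begin{remark}
The slices in \eqref{eq:slices} pack modulo the larger modulus, so one might hope to save monotonicity by assuming this. Theorem~\ref{th:main}(ii) rules that out. Nor does it help to allow a factor subexponential in the dimension: for the Cartesian powers of $P_{7,2}$ the ratio of the two proportions grows exponentially.
\end{remark}

\subsection{Simultaneous translation}

Let $q\leq Q$ be positive integers, and let $K_1,\dots,K_m\subseteq\RR^n$ be convex bodies that are pairwise disjoint modulo $q$. The \emph{simultaneous translation problem} \cite{Mal12} asks whether there are $t_1,\dots,t_m\in\ZZ^n$ such that the bodies $K_i+t_i$ are pairwise disjoint modulo $Q$. A positive answer would again give \eqref{eq:slices}. If $q$ divides $Q$ one may take all $t_i=0$. This is the only pair of moduli for which the answer is always positive.

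\begin{theorem}\label{th:translation}
Let $q<Q$ be positive integers with $q\nmid Q$. There are $Q+1$ lattice polytopes in a common space $\RR^n$, each packing modulo $Q$ and pairwise disjoint modulo $q$, such that no integer translates of them are pairwise disjoint modulo $Q$. For $q=2$ and $Q=3$ one can take four segments in $\RR^3$.
\end{theorem}

Replacing the polytopes by small neighbourhoods gives examples with nonempty interior.

\subsection{Missed classes}

Discrete monotonicity is equivalent to $M(K,q+1)\geq(1+1/q)^nM(K,q)$ for all $q$. The following weaker bounds are true.

\begin{theorem}\label{th:missed}
Let $K\subseteq\RR^n$ be a convex body and let $q$ be a positive integer.
\begin{enumerate}[label=\upshape(\roman*)]
    \item $M(K,q+1)\geq M(K,q)$.
    \item If $M(K,q)\geq1$, then $M(K,q+1)\geq n+1$.
\end{enumerate}
\end{theorem}

So for $n,q\geq2$, among convex bodies that miss a class modulo $q$, the least number of classes missed modulo $q+1$ lies between $n+1$ and $2n$. Monotonicity would have made it exponential in $n$.

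\subsection{The construction}

Let $R$ be the cyclic shift of $\RR^n$ with one sign reversed, and let $A=qI_n-R$. The polytope $P_{n,q}$ lies in a translate of the parallelepiped
\[
    C=\bigl\{x\in\RR^n:\|Ax\|_\infty\leq\tfrac12q(q+1)\bigr\}.
\]
The interior of $C$ misses a class modulo $q$, but it misses too many classes modulo $q+1$. We therefore add lattice points from the boundary of $C$. They are selected by a rule that reads the coordinates in order, and the main task is to control their convex hull.

\paragraph{Comparison to earlier work.}
The matrix $R$ is the matrix $R_1$ of \cite[Definition~3.3]{BPZ25}, and Section~\ref{sec:cubes} follows the $P_0$-matrix argument of \cite[Section~2]{BPZ25}. The lattice $A\ZZ^n$ itself is older. Lattices of this form appear in tilings by notched cubes \cite{Ste90} and by cubes of two sizes \cite{Bol01}. Similar cyclic matrices are also used in the recent disproof of Erd\H{o}s's conjecture on distinct subset sums, reported in \cite{AB26}. The convexity step in Theorem~\ref{th:missed} is of the kind that Malikiosis \cite{Mal12} used to separate two bodies. The new ingredients are the use of one parallelepiped at two moduli, the rule for its boundary, and the examples in Theorem~\ref{th:translation}, which are independent of the rest.

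\section{Residue classes from cube packings}
\label{sec:cubes}

In this section and the next we fix integers $n,q\geq2$ and write
\[
    Q=q+1,\qquad h=q/2,\qquad H=qQ/2=qh+h .
\]
Note that $h\geq1$ and $Q=2h+1$. We work in the translated lattice $\Gamma=(\ZZ+h)^n$, and write $\one=(1,\dots,1)$. For every $x\in\RR^n$ we use the convention
\[
    x_0=-x_n .
\]

\subsection{The sign property of a twisted shift}

Define $R$ by $(Rx)_j=x_{j-1}$ for $j\in[n]$, so that $(Ax)_j=qx_j-x_{j-1}$. A \emph{$P_0$-matrix} is a square matrix whose principal minors are all nonnegative. The nonempty proper principal minors of $-R$ vanish and $\det(-R)=1$. Hence $-R$ is a $P_0$-matrix and $\det A=q^n+1$. The next lemma is the sign property of $P_0$-matrices (\cite{FP66}, \cite[Lemma~2.6]{BPZ25}) for $-R$. We include the short direct proof.

\begin{lemma}\label{lem:sign}
For every nonzero $x\in\RR^n$ there is a $j\in[n]$ with $x_j\neq0$ and $x_jx_{j-1}\leq0$.
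\end{lemma}
\begin{proof}
If $x$ has a zero coordinate, then some nonzero coordinate follows a zero coordinate in the cyclic order. Otherwise $x_0$ and $x_n$ have opposite signs, so $x_0,\dots,x_n$ changes sign.
\end{proof}

\subsection{One parallelepiped for two moduli}

The following observations explain the choice of $C=\{x:\|Ax\|_\infty\leq H\}$. They will be proved in a sharper form in Section~\ref{sec:polytopes}.

If $v\in\ZZ^n$ is nonzero, then Lemma~\ref{lem:sign} gives $\|A(Qv)\|_\infty\geq Qq=2H$. So the translates of $\inte C$ by $Q\ZZ^n$ are disjoint. Since $\vol C=(qQ)^n/(q^n+1)$, they leave only a proportion $1/(q^n+1)$ of space uncovered.

If $u\in h\one+q\ZZ^n$, then all coordinates of $u$ are odd multiples of $h$, and Lemma~\ref{lem:sign} gives $\|Au\|_\infty\geq qh+h=H$. So $\inte C$ misses the class $h\one+q\ZZ^n$ of $\Gamma$.

\begin{remark}
The interior of $C$ is not yet a counterexample. The $2^n$ points $u\in\{\pm h\}^n$ lie on the boundary of $C$ and are distinct modulo $Q$. If $u+Qv$ were interior for some $v\in\ZZ^n$, then $u+qv$ would be interior too. Thus $\inte C$ misses at least $2^n$ classes modulo $Q$. We will recover all but $2n$ of them from the boundary.
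\end{remark}

\section{A family of polytopes}
\label{sec:polytopes}

We first define a set $S\subseteq\Gamma\cap C$ and count the classes that it meets. We then show that $\conv S$ has the properties in Theorem~\ref{th:main}, up to a translation.

\subsection{Construction of the point set}

Let $J=\{-h-1,-h,\dots,h+1\}\subseteq\ZZ+h$. It contains three \emph{windows}
\[
    I^-=\{-h-1,\dots,h-1\},\qquad I=\{-h,\dots,h\},\qquad I^+=\{-h+1,\dots,h+1\}.
\]
Each is a complete system of residues of $\ZZ+h$ modulo $Q$.

\begin{definition}\label{def:S}
Let $w_0,w_1,\dots$ be a string of elements of $J$. Position $i$ is \emph{marked} if there is an $\ell$ with $0\leq\ell<i$ such that
\[
    w_\ell=h+1\qquad\text{and}\qquad w_{\ell+1}=\dots=w_i=h .
\]
For $j\geq1$ the \emph{window at $j$} is
\[
    \begin{cases}
        I^- & \text{if } w_{j-1}\leq-h,\\
        I^+ & \text{if } w_{j-1}=h+1,\text{ or if } w_{j-1}=h\text{ and position } j-1\text{ is unmarked},\\
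        I & \text{otherwise}.
    \end{cases}
\]
Let $S$ be the set of $w\in J^n$ such that, in the string $w_0,w_1,\dots,w_n$ with $w_0=-w_n$, the entry $w_j$ lies in the window at $j$ for every $j\in[n]$. Let $K=\conv S$.
\end{definition}

For $q=2$ the windows are $\{-2,-1,0\}$, $\{-1,0,1\}$ and $\{0,1,2\}$. If also $n=2$, then $S=\{0,\pm e_1,\pm e_2\}$.

\begin{lemma}\label{lem:count}
The set $S$ meets at least $Q^n-2n$ classes of $\Gamma$ modulo $Q\ZZ^n$.
\end{lemma}
\begin{proof}
Represent a class by $s\in I^n$. For $b\in J$, define the \emph{run from $b$} by setting $w_0=b$ and letting $w_j$ be the element of the window at $j$ that is congruent to $s_j$ modulo $Q$, for $j=1,\dots,n$. If $w_n=-b$, then $(w_1,\dots,w_n)$ is a point of $S$ in the class of $s$.

Suppose first that $|s_j|<h$ for some $j$. All three windows contain $s_j$, so every run has $w_j=s_j$. As $w_j\notin\{h,h+1\}$, whether a later position is marked does not depend on the entries before $w_j$. So all runs have the same last entry $w_n$, and we take $b=-w_n$.

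Now suppose that $s\in\{\pm h\}^n$ and that $s_1,\dots,s_n$ changes sign at least twice. This leaves out exactly $2n$ classes. We have
\[
    h\equiv-h-1\qquad\text{and}\qquad -h\equiv h+1\pmod Q .
\]
Put $s_0=-s_n$, and consider the run from the element $b\in\{h,h+1\}$ that is congruent to $s_0$. All its entries lie in $\{h,h+1\}$ or in $\{-h,-h-1\}$. If one entry is negative, then all later windows are $I^-$, so all later entries are negative. In that case $w_n$ is the element of $\{-h,-h-1\}$ congruent to $s_n$, which is $-b$.

It remains to find a negative entry. Suppose there is none. Then for $0\leq j\leq n$ we have $w_j=h$ if $s_j=h$, and $w_j=h+1$ if $s_j=-h$. The sequence $s_0,\dots,s_n$ changes sign an odd number of times, hence at least three times. So there are $\ell<i<n$ with
\[
    s_\ell=-h,\qquad s_{\ell+1}=\dots=s_i=h,\qquad s_{i+1}=-h .
\]
Then position $i$ is marked and the window at $i+1$ is $I$. This gives $w_{i+1}=-h$, a contradiction.
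\end{proof}

\subsection{Properties of the convex hull}

We begin by locating the points of $S$ on the facets of $C$.

\begin{lemma}\label{lem:facets}
Let $w\in S$ and $j\in[n]$. Then $|(Aw)_j|\leq H$. Moreover:
\begin{enumerate}[label=\upshape(\roman*)]
    \item If $(Aw)_j=H$, then $w_{j-1}=h$ and position $j-1$ is unmarked.
    \item If $(Aw)_j=-H$, then either $w_{j-1}=-h$, or $w_{j-1}=h$ and position $j-1$ is marked.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $q=2h$ and $H=qh+h$, we compute the range of $qw_j-w_{j-1}$ in each case.
\begin{center}
\begin{tabular}{lcl}
\toprule
$w_{j-1}$ & window at $j$ & $(Aw)_j$ lies in\\
\midrule
$h+1$ & $I^+$ & $[-H+q-1,\ H-1]$\\
$h$, unmarked & $I^+$ & $[-H+q,\ H]$\\
$h$, marked & $I$ & $[-H,\ H-q]$\\
$|w_{j-1}|\leq h-1$ & $I$ & $[-H+1,\ H-1]$\\
$-h$ & $I^-$ & $[-H,\ H-q]$\\
$-h-1$ & $I^-$ & $[-H+1,\ H-q+1]$\\
\bottomrule
\end{tabular}
\end{center}
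Since $q\geq2$, the claims follow.
\end{proof}

In particular $K\subseteq C$. The next lemma carries the information in the marks over to arbitrary points of $K$.

\begin{lemma}\label{lem:descent}
Let $x\in K$ and $j\in[n]$.
\begin{enumerate}[label=\upshape(\roman*)]
    \item Suppose $(Ax)_j=H$. Then $x_{j-1}=h$. Moreover, if $0\leq i\leq j-2$ and $x_{i+1}=\dots=x_{j-1}=h$, then $-h<x_i\leq h$.
    \item Suppose $(Ax)_j=-H$ and $x_{j-1}=h$. Then there is an $\ell$ with $0\leq\ell\leq j-2$ such that $x_{\ell+1}=\dots=x_{j-1}=h$ and $h<x_\ell\leq h+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x$ as a convex combination, with positive coefficients, of the points of a set $B\subseteq S$. The same combination gives $x_0$, since $x_0=-x_n$. If $|(Ax)_j|=H$, then $(Aw)_j=(Ax)_j$ for all $w\in B$, by Lemma~\ref{lem:facets}.

(i) Every $w\in B$ has $w_{j-1}=h$ with position $j-1$ unmarked. So $x_{j-1}=h$. Suppose that $i\geq0$ and that every $w\in B$ has $w_{i+1}=\dots=w_{j-1}=h$. Then $w_i\neq h+1$, because position $j-1$ is unmarked. Also $w_i>-h$, because $w_{i+1}=h\notin I^-$. Hence $-h<w_i\leq h$ for all $w\in B$, and so $-h<x_i\leq h$. If $x_i=h$, then $w_i=h$ for all $w\in B$. The claim follows by descending induction on $i$.

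(ii) Every $w\in B$ has $w_{j-1}\in\{\pm h\}$. Since $x_{j-1}=h$, every $w\in B$ has $w_{j-1}=h$ with position $j-1$ marked. Let $\ell(w)\in\{0,\dots,j-2\}$ be the index with $w_{\ell(w)}=h+1$ and $w_{\ell(w)+1}=\dots=w_{j-1}=h$. Let $\ell=\max_{w\in B}\ell(w)$. Then all $w\in B$ have $w_{\ell+1}=\dots=w_{j-1}=h$ and $w_\ell\in\{h,h+1\}$, and at least one has $w_\ell=h+1$.
\end{proof}

We now use Lemma~\ref{lem:sign} once for each modulus.

\begin{lemma}\label{lem:hole}
$K\cap(h\one+q\ZZ^n)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $u$ lies in the intersection. Its coordinates are odd multiples of $h$, and have absolute value at most $h+1<3h$. So $u\in\{\pm h\}^n$. By Lemma~\ref{lem:sign} there is a $j\in[n]$ with $u_j=-u_{j-1}$.

If $u_j=h$, then $(Au)_j=H$ and $u_{j-1}=-h$, contrary to Lemma~\ref{lem:descent}(i). If $u_j=-h$, then $(Au)_j=-H$ and $u_{j-1}=h$. Lemma~\ref{lem:descent}(ii) now gives an $\ell$ with $u_\ell>h$, again a contradiction.
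\end{proof}

\begin{lemma}\label{lem:packs}
$(K-K)\cap Q\ZZ^n=\{0\}$.
\end{lemma}
\begin{proof}
Suppose that $x,x'\in K$ and $x'=x+Qv$ with $v\in\ZZ^n\setminus\{0\}$. By Lemma~\ref{lem:sign}, after exchanging $x$ and $x'$ if necessary, there is a $j\in[n]$ with $v_j\geq1$ and $v_{j-1}\leq0$. Then
\[
    2H\geq(Ax')_j-(Ax)_j=Q(qv_j-v_{j-1})\geq Qq=2H .
\]
Hence $(Ax')_j=H$, $(Ax)_j=-H$ and $v_{j-1}=0$. By Lemma~\ref{lem:descent}(i) we have $x_{j-1}=x'_{j-1}=h$. Let $\ell$ be the index that Lemma~\ref{lem:descent}(ii) gives for $x$.

Let $\ell\leq i\leq j-2$, and suppose that $x'_{i+1}=\dots=x'_{j-1}=h$. By Lemma~\ref{lem:descent},
\[
    -h<x'_i\leq h\leq x_i\leq h+1 .
\]
So $0\leq x_i-x'_i<2h+1=Q$. But $x_i-x'_i=-Qv_i$ is a multiple of $Q$, also when $i=0$. Thus $x'_i=x_i$. For $i>\ell$ this gives $x'_i=h$, so by descending induction the argument applies to $i=\ell$. There it gives $h\geq x'_\ell=x_\ell>h$, a contradiction.
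\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P_{n,q}=K-h\one$. This is a lattice polytope, since $S-h\one\subseteq\ZZ^n$. Claims (i), (ii) and (iii) are Lemmas~\ref{lem:hole}, \ref{lem:packs} and~\ref{lem:count}. The lattice points of a proper affine subspace lie in at most $Q^{n-1}$ classes modulo $Q$, and $Q^n-2n>Q^{n-1}$. So $P_{n,q}$ is $n$-dimensional.
\end{proof}

\section{Proofs of the monotonicity theorems}
\label{sec:monotone}

\subsection{Proofs of Corollary~\ref{cor:dmp} and Theorem~\ref{th:limit}}

By Theorem~\ref{th:main},
\begin{equation}\label{eq:proportions}
    \frac{D(P_{n,q},q)}{q^n}\leq1-\frac1{q^n}
    \qquad\text{and}\qquad
    \frac{D(P_{n,q},q+1)}{(q+1)^n}\geq1-\frac{2n}{(q+1)^n}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:dmp}]
The second bound in \eqref{eq:proportions} exceeds the first exactly when $(1+1/q)^n>2n$. For $q=2$ this holds for all $n\geq7$, since $(3/2)^7>17$ and $(3/2)^n/n$ is increasing for $n\geq2$.
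\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $P$ be the Cartesian product of $N=nq^n$ copies of $P_{n,q}$, and let $d=nN$. Then $P$ packs modulo $q+1$. Since $D(\cdot,r)$ is multiplicative under Cartesian products for every $r$, \eqref{eq:proportions} gives
\[
    \frac{D(P,q)}{q^d}\leq(1-q^{-n})^N\leq e^{-n}
\]
and
\[
    \frac{D(P,q+1)}{(q+1)^d}\geq1-\frac{2nN}{(q+1)^n}=1-2n^2\Bigl(\frac q{q+1}\Bigr)^n .
\]
Now take $n$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{th:missed}}

In this subsection $K$ is an arbitrary convex body in $\RR^n$. Both parts use the fact that $u+qv$ lies on the segment from $u$ to $u+(q+1)v$.

\begin{proof}[Proof of Theorem~\ref{th:missed}(i)]
Let $\varphi(x)=\dist(x,K)+\delta\|x\|_2^2$. For $\delta>0$ this function is strictly convex and tends to infinity with $\|x\|_2$. Choose $\delta$ so small that $\varphi(x)<\varphi(y)$ whenever $x\in K$ and $y\in\ZZ^n\setminus K$.

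In each class modulo $q$ choose a point $u$ that minimizes $\varphi$. For nonzero $v\in\ZZ^n$ we have
\[
    \varphi(u)\leq\varphi(u+qv)<\frac1{q+1}\varphi(u)+\frac q{q+1}\varphi\bigl(u+(q+1)v\bigr).
\]
So $u$ is the unique minimizer of $\varphi$ in its class modulo $q+1$. The chosen points are therefore distinct modulo $q+1$. If $K$ misses the class of $u$ modulo $q$, then $u\notin K$. By the choice of $\delta$, the body $K$ then also misses the class of $u$ modulo $q+1$.
\end{proof}

For the second part we use the structure of maximal lattice-free convex sets, due to Lov\'asz \cite{Lov89}; see \cite{BCCZ10} for a proof. \emph{Every $n$-dimensional convex set with no point of $\ZZ^n$ in its interior is contained in a polyhedron $T=T_0+W$ with no point of $\ZZ^n$ in its interior, where $W$ is a rational linear subspace, $T_0$ is a polytope, $\dim T_0+\dim W=n$, and each facet of $T$ has a point of $\ZZ^n$ in its relative interior.}

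\begin{proof}[Proof of Theorem~\ref{th:missed}(ii)]
Let $c$ be a class modulo $q$ that $K$ misses. A small convex neighbourhood of $K$ also misses $c$. Apply the cited theorem to this neighbourhood, with $c$ in place of $\ZZ^n$. Then $K\subseteq\inte T$ and $c\cap\inte T=\emptyset$. Let $k=\dim W\leq n-1$. The polyhedron $T$ has at least $n-k+1$ facets.

Let $u\in c$ lie in the relative interior of a facet. If $u+(q+1)v\in\inte T$ for some $v\in\ZZ^n$, then $u+qv\in c\cap\inte T$. So $K$ misses the class of $u$ modulo $q+1$.

The points $u+qz$ with $z\in W\cap\ZZ^n$ lie in $c$ and in the relative interior of the same facet. They represent $(q+1)^k$ classes modulo $q+1$, since $q$ is invertible modulo $q+1$ and a basis of $W\cap\ZZ^n$ extends to a basis of $\ZZ^n$.

Different facets give different classes. Indeed, suppose that $u,u'\in c$ lie in the relative interiors of different facets and are congruent modulo $q+1$. Then $u'=u+q(q+1)v$ with $v\in\ZZ^n\setminus\{0\}$. The point $u+qv\in c$ lies strictly between $u$ and $u'$, hence in $\inte T$, which is impossible. We conclude that
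\[
    M(K,q+1)\geq(n-k+1)(q+1)^k\geq(n-k+1)(k+1)\geq n+1 .\qedhere
\]
\end{proof}

\section{Proof of the translation theorem}
\label{sec:translation}

In both constructions each pair of bodies is separated modulo $q$ by its own linear form. Modulo $Q$ all these forms agree up to sign, and a single form cannot separate $Q+1$ bodies.

\subsection{Four segments in dimension three}

Let $q=2$ and $Q=3$. Let $K_i$ be the segment from $c_i$ to $c_i+2u_i$, where
\begin{align*}
    c_1&=(0,1,0), & c_2&=(0,0,1), & c_3&=(1,0,0), & c_4&=(0,0,0),\\
    u_1&=(1,0,0), & u_2&=(0,1,0), & u_3&=(2,2,3), & u_4&=(1,-1,3).
\end{align*}
Each $u_i$ is primitive, so each $K_i$ packs modulo $3$. The integer linear form $x\mapsto\langle u_i\times u_j,x\rangle$ is constant on $K_i-K_j$, with the following values.
\begin{center}
\small
\begin{tabular}{lcccccc}
\toprule
$ij$ & $12$ & $13$ & $14$ & $23$ & $24$ & $34$\\
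\midrule
$u_i\times u_j$ & $(0,0,1)$ & $(0,-3,2)$ & $(0,-3,-1)$ & $(3,0,-2)$ & $(3,0,-1)$ & $(9,-3,-4)$\\
value & $-1$ & $-3$ & $-3$ & $-5$ & $-1$ & $9$\\
\bottomrule
\end{tabular}
\end{center}
All values are odd, so the segments are pairwise disjoint modulo $2$.

Let $t_1,\dots,t_4\in\ZZ^3$. Modulo $3$, the three lattice points of $K_i+t_i$ form a line in $(\ZZ/3\ZZ)^3$ on which the third coordinate is constant. Two of the four lines have the same third coordinate, so they lie in a common plane. The directions $u_i$ are pairwise nonparallel modulo $3$, so these two lines meet. The corresponding translates are not disjoint modulo $3$.

\subsection{Arbitrary moduli}

Let $q<Q$ with $q\nmid Q$, and let $n=1+\binom{Q+1}2$. Denote the standard basis of $\RR^n$ by $e_0$ and $e_{ij}=e_{ji}$, for distinct $i,j\in[Q+1]$. For $i\in[Q+1]$ put
\[
    c_i=\sum_{j>i}e_{ij},\qquad
    b_i=-Qe_0+\sum_{j\neq i}e_{ij},\qquad
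    B_i=\{b_i\}\cup\{e_{k\ell}:i\notin\{k,\ell\}\},
\]
and let
\[
    K_i=c_i+\sum_{b\in B_i}[0,Q-1]\,b .
\]
The coefficient of each $b\in B_i$ in a linear combination of $B_i$ equals one of the coordinates of that combination. Hence $K_i$ packs modulo $Q$.

Let $i<j$. The integer linear form $x\mapsto x_0+Qx_{ij}$, where $x_0$ now denotes the coefficient of $e_0$, vanishes on $B_i\cup B_j$. It takes the value $Q$ at $c_i$ and the value $0$ at $c_j$. So it equals $Q$ on $K_i-K_j$. Since $q\nmid Q$, the bodies $K_i$ and $K_j$ are disjoint modulo $q$.

Now let $t_1,\dots,t_{Q+1}\in\ZZ^n$. By the pigeonhole principle there are $i<j$ such that the coefficient of $e_0$ in $z=(c_i+t_i)-(c_j+t_j)$ is divisible by $Q$. The set $B_i\cup B_j$ contains every $e_{k\ell}$ other than $e_{ij}$, and $b_i$ is congruent modulo $Q$ to $e_{ij}$ plus a sum of such vectors. So $z$ is congruent modulo $Q$ to an integer combination of $B_i\cup B_j$. Modulo $Q$, the set $K_i+t_i$ contains $c_i+t_i$ plus every integer combination of $B_i$, and likewise for $j$. Therefore $K_i+t_i$ and $K_j+t_j$ contain lattice points that are congruent modulo $Q$. This completes the proof of Theorem~\ref{th:translation}.\qed

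\section{Discussion and open problems}

Neither of the two consequences of \eqref{eq:dilate} has a discrete counterpart, even for bodies that pack modulo the larger modulus. A proof of \eqref{eq:BHW} therefore cannot rest on either property in general. We close with three questions.

\textbf{The slice inequality.}
Our examples do not violate \eqref{eq:slices}. For instance, $P_{n,q}$ and the single point $0$ are disjoint modulo $q$, but by Theorem~\ref{th:missed}(ii) together they contain at most $(q+1)^n-n$ lattice points. The following special case of the strengthened conjecture in \cite{Mal12} remains open.

\begin{problem}
Let $K_1,\dots,K_m\subseteq\RR^n$ be convex bodies that pack modulo $3$ and are pairwise disjoint modulo $2$. Is $G(K_1)+\dots+G(K_m)\leq3^n$?
\end{problem}

\textbf{Dimension.}
The condition of Corollary~\ref{cor:dmp} first holds at $n=7,11,16,21$ for $q=2,3,4,5$. We do not know whether there are counterexamples in dimension below $7$, or whether simultaneous translation can fail in the plane.

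\begin{problem}
What is the smallest dimension in which the discrete monotonicity property fails?
\end{problem}

\textbf{The number of missed classes.}
Theorems~\ref{th:main} and~\ref{th:missed} leave a factor $2$. The lower bound $n+1$ counts the facets of a simplex, while our construction starts from a parallelepiped, which has $2n$.

\begin{problem}
Among convex bodies in $\RR^n$ that miss a class modulo $q$, what is the least number of classes missed modulo $q+1$?
\end{problem}

\begin{thebibliography}{BCCZ10}
\small

\bibitem[AB26]{AB26}
T.~Adamczewski and T.~F. Bloom.
FrontierMath Erd\H{o}s.
arXiv:2609.25050, 2026.

\bibitem[AH23]{AH23}
I.~Aliev and M.~Henk.
Minkowski's successive minima in convex and discrete geometry.
\emph{Commun. Math.} 31(2), 2023. arXiv:2304.00120.

\bibitem[BCCZ10]{BCCZ10}
A.~Basu, M.~Conforti, G.~Cornu\'ejols and G.~Zambelli.
Maximal lattice-free convex sets in linear subspaces.
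\emph{Math. Oper. Res.} 35:704--720, 2010.

\bibitem[BHW93]{BHW93}
U.~Betke, M.~Henk and J.~M. Wills.
Successive-minima-type inequalities.
\emph{Discrete Comput. Geom.} 9:165--175, 1993.

\bibitem[B\"ol01]{Bol01}
A.~B\"olcskei.
Filling space with cubes of two sizes.
\emph{Publ. Math. Debrecen} 59:317--326, 2001.

\bibitem[BPZ25]{BPZ25}
P.~Buys, S.~Polak and J.~Zuiddam.
A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings.
arXiv:2506.14654, 2025.

\bibitem[FL22]{FL22}
A.~Freyer and E.~Lucas.
Interpolating between volume and lattice point enumerator with successive minima.
\emph{Monatsh. Math.} 198:717--740, 2022.

\bibitem[FP66]{FP66}
M.~Fiedler and V.~Pt\'ak.
Some generalizations of positive definiteness and monotonicity.
\emph{Numer. Math.} 9:163--172, 1966.

\bibitem[Hen02]{Hen02}
M.~Henk.
Successive minima and lattice points.
\emph{Rend. Circ. Mat. Palermo (2) Suppl.} 70:377--384, 2002.

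\bibitem[Lov89]{Lov89}
L.~Lov\'asz.
Geometry of numbers and integer programming.
In \emph{Mathematical Programming: Recent Developments and Applications}, pages 177--201. Kluwer, 1989.

\bibitem[Mal12]{Mal12}
R.-D. Malikiosis.
A discrete analogue for Minkowski's second theorem on successive minima.
\emph{Adv. Geom.} 12:365--380, 2012.

\bibitem[Mal13]{Mal13}
R.-D. Malikiosis.
Lattice-point enumerators of ellipsoids.
\emph{Combinatorica} 33:733--744, 2013.

\bibitem[Ste90]{Ste90}
S.~Stein.
The notched cube tiles $\RR^n$.
\emph{Discrete Math.} 80:335--337, 1990.

\bibitem[Toi24]{Toi24}
M.~Tointon.
New bounds in the discrete analogue of Minkowski's second theorem.
\emph{Discrete Analysis}, 2024.

\bibitem[WX26]{WX26}
J.~Wang and F.~Xue.
Bounds for lattice points in terms of volume and successive minima.
arXiv:2610.41125, 2026.

\end{thebibliography}
\end{document}
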